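\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{result}{Result}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fX}{\mathfrak X}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfo}{\mathsf o}
\newcommand{\sfs}{\mathsf s}
\newcommand{\sft}{\mathsf t}
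\newcommand{\sfu}{\mathsf u}
\newcommand{\sfv}{\mathsf v}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Modules over real K-theory]{Finitely generated modules over real K-theory\\ and $\KO$-types of finite spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1990, Bousfield showed that modules over the real K-theory spectrum $\KO$ correspond to acyclic CRT-modules. Explicit lists of these objects were known only when their complex K-theory has very little torsion. We classify all finitely generated $\KO$-modules. Each one is a direct sum of indecomposables in a unique way, and the indecomposables are Moore modules at odd primes together with explicit band and string modules. The four combinatorial classes are distinguished by the rational rank and the fourfold suspension. Every finitely generated $\KO$-module is induced from a finite spectrum, so the list also classifies finite spectra up to quasi $\KO_*$-equivalence. It further yields the real forms of all stable UCT Kirchberg algebras with finitely generated K-theory. The proof carries the gluing method for the Gelfand order over to ring spectra.
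\end{abstract}

\maketitle

\section{Introduction}

In 1990, Bousfield \cite{Bo90} proved that a module $X$ over $\KO$ is determined by its united K-theory. This invariant, called a CRT-module, consists of the real, complex and self-conjugate K-groups of $X$ and the operations between them. The CRT-modules that occur are the acyclic ones; see \cite{Wo} for the version with structured modules. In this way a topological classification problem became an algebraic one, but the question remained:
\begin{center}
\emph{What are the finitely generated $\KO$-modules, up to isomorphism?}
\end{center}
For complex K-theory $\KU$, and for $\KO[\frac12]$, the answer is the structure theorem for abelian groups. The difficulty lies at the prime $2$.

In the same year, Yosimura \cite{Yo} began to classify spectra up to \emph{quasi $\KO_*$-equivalence}, where $Y$ and $Y'$ are equivalent if $\KO\wedge Y\cong \KO\wedge Y'$ as $\KO$-modules. If the complex K-theory is free, only suspensions of three indecomposable modules appear \cite{Bo90,Yo}. Further lists were found when the torsion is small, for instance for a free group plus one cyclic $2$-group \cite{Yo,IY}. Hewitt \cite{He} compressed an acyclic CRT-module to a smaller invariant, its core. The question came up again in operator algebras, when Boersema, Ruiz and Stacey \cite{BRS} classified real Kirchberg algebras by united K-theory and used the core to find the real forms of the Cuntz algebras. To our knowledge, no list was available for arbitrary finitely generated K-groups.

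In this article we give such a list. We use the gluing method of Burban and Drozd \cite{BD}, in the form in which Burban and Gnedin \cite{BG} applied it to the derived category of the Gelfand quiver.

\subsection*{Main results}
A \emph{letter} is a triple $(m,i,n)$ with $i\in\Z/4$ and \emph{exponents} $m,n\in\N\cup\{\infty\}$. A \emph{word} is any finite or periodic sequence of letters in which only the two outermost exponents may be infinite. Roughly, the parameters are as follows.
\begin{itemize}
\item A \emph{usual string} is an asymmetric finite word with two infinite exponents.
\item A \emph{special string} is a finite word with one infinite exponent, together with a sign.
\item A \emph{bispecial string} is a primitive finite word without infinite exponents, together with two signs and a multiplicity.
\item A \emph{band} is a periodic word, together with a power of an irreducible polynomial over $\F_2$.
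\end{itemize}
To each band or string $\omega$ we attach a $\KO$-module $X(\omega)$, the cone of an explicit map. Shifting and reversing words defines an equivalence relation on bands and strings.

\begin{result}[Theorem~\ref{thm:main}]
Every finitely generated $\KO$-module is a finite direct sum of indecomposable modules, which are unique up to order and isomorphism. A complete and irredundant list of the indecomposables consists of
\begin{itemize}
\item the Moore modules $\Sigma^i\KO/p^n$, where $p$ is an odd prime, $n\in\N$ and $0\le i\le 3$;
\item the modules $X(\omega)$, where $\omega$ runs through the bands and strings up to equivalence.
\end{itemize}
\end{result}

The four classes have an intrinsic meaning. Put $\rk X=\sum_{i=0}^3\dim_\Q(\pi_iX\otimes\Q)$.

\begin{result}[Theorem~\ref{thm:four}]
For $X=X(\omega)$ the following equivalences hold.
\[
\begin{array}{lcl}
\omega\text{ is a usual string}&\Leftrightarrow&\rk X=2,\\
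\omega\text{ is a special string}&\Leftrightarrow&\rk X=1,\\
\omega\text{ is a bispecial string}&\Leftrightarrow&\rk X=0\text{ and }\Sigma^4X\not\cong X,\\
\omega\text{ is a band}&\Leftrightarrow&\rk X=0\text{ and }\Sigma^4X\cong X.
\end{array}
\]
In particular, every indecomposable finitely generated $\KO$-module has rank at most two.
\end{result}

The list is explicit enough for counting. Write $K_*X=\pi_*(\KU\wedge_{\KO}X)$.

\begin{result}[Theorem~\ref{thm:count}]
Let $n\in\N$. Among the indecomposable modules with $|K_0X|\cdot|K_1X|=2^n$, exactly $8\cdot5^{n-1}$ are not invariant under $\Sigma^4$. The number of invariant ones is asymptotic to $5^n/2n$.
\end{result}

The last result completes the classification of finite spectra up to quasi $\KO_*$-equivalence.

\begin{result}[Theorem~\ref{thm:real}]
Every finitely generated $\KO$-module is isomorphic to $\KO\wedge Y$ for a finite spectrum $Y$.
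\end{result}

The consequences for CRT-modules and real $C^*$-algebras are stated in Corollary~\ref{cor:kirchberg}.

\subsection*{Outline and approach}
In \cite{BD,BG}, a complex over a nodal order is recovered from three data: a complex over the hereditary envelope, semisimple data, and a gluing isomorphism. The gluing isomorphisms form a matrix problem which was solved by Bondarenko \cite{Bon}.

Complex conjugation makes $K_*X$ a module over the nodal order $\Z_{(2)}[C_2]$, whose modules are known \cite{NR}. This module does not determine $X$; it does not even distinguish $\KO$ from $\Sigma^4\KO$. Our main observation is that everything it forgets can be recorded in the gluing data modulo $2$. There, $\KO$ and $\Sigma^4\KO$ form a two-point link, as the projectives $P_+$ and $P_-$ of the Gelfand order do. The rank and $\Sigma^4$ then play the roles of the defect and the sign involution of \cite{BG}. Treating a spectrum as a cone in order to obtain a matrix problem is familiar from the classification of stable polyhedra; see \cite{Dr}.

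Section~\ref{sec:basic} collects the topological input. Sections~\ref{sec:glue} and~\ref{sec:reduce} reduce the $2$-local classification to a matrix problem over $\F_2$. Section~\ref{sec:words} defines the modules $X(\omega)$ and states the classification, which is proved in Section~\ref{sec:proof}. Sections~\ref{sec:inv} and~\ref{sec:appl} contain the remaining results. A reader who only wants the list can go from Section~\ref{sec:basic} to Section~\ref{sec:words}.

\subsection*{Main notation}
We work in the homotopy category of modules over the commutative ring spectrum $\KO$ and write $[X,X']$ for its morphism groups. The ring $R$ is $\Z$ or $\Z_{(2)}$. In the second case all modules are localized at $2$, with no change of notation. A module is \emph{finitely generated} if each of its homotopy groups is finitely generated over $R$. As usual, $\eta$ is the Hopf map, $C(\eta)$ and $C(\eta^2)$ are the cones of $\eta$ and $\eta^2$, and $\beta\in\pi_2\KU$ is the Bott class. We put $\N=\{1,2,\dots\}$.

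\section{Basic homological algebra of $\KO$-modules}\label{sec:basic}

In this section we relate $\KO$-modules to lattices over $R[C_2]$ and recall the modules with torsion-free complex K-theory.

\subsection{Complex K-theory and a nodal order}
By Wood's theorem, $\KU\cong\KO\wedge C(\eta)$. Since $\eta^3=0$ in $\pi_*\KO$, every module $X$ lies in the thick subcategory generated by $\KU\wedge_{\KO}X$. Hence $K_*$ detects isomorphisms, and $X$ is finitely generated if and only if $K_0X$ and $K_1X$ are.

Complex conjugation $\psi$ acts on $K_*X$, and $\psi\beta=-\beta\psi$. Let $\cA$ be the category of graded $R[\beta^{\pm1}]$-modules with such an involution. Taking degrees $0$ and $1$ identifies $\cA$ with the category of pairs of modules over the ring
\[
\Lambda=R[\psi]/(\psi^2-1)=\{(x,y)\in R\times R\mid x\equiv y \bmod 2\}\ \subset\ \Gamma=R\times R .
\]
Thus $\Gamma$ is the hereditary envelope of $\Lambda$, and $2\Gamma$ is the largest $\Gamma$-submodule of $\Lambda$. For $R=\Z_{(2)}$ the ring $\Lambda$ is local with radical $2\Gamma$.

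Let $\mu\colon K_0\KU\to R$ be induced by multiplication. The map $(\mu,\mu\psi)\colon K_0\KU\to R\times R$ is bijective \cite[Proposition 5.3.1]{Ro}. So $K_0\KU\cong\Lambda$, and $K_1\KU=0$. Put $U_i=\Sigma^i\KU$; this module depends only on the parity of $i$.

\begin{lem}\label{lem:KU}
Let $P$ be a finite direct sum of copies of $U_0$ and $U_1$.
\begin{enumerate}
\item If $K_*F$ is free over $R$, then $[F,P]\to\Hom_\cA(K_*F,K_*P)$ is bijective.
\item For every module $X$, the map $[P,X]\to\Hom_\cA(K_*P,K_*X)$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
We may take $P=\KU$. In (1), the $\KU$-module $\KU\wedge_{\KO}F$ is free. By adjunction, $f\mapsto\mu\circ K_0f$ is a bijection from $[F,\KU]$ to $\Hom_R(K_0F,R)$. Since $K_0\KU$ is coinduced from $R$, composition with $\mu$ is also a bijection from $\Hom_\Lambda(K_0F,K_0\KU)$ to $\Hom_R(K_0F,R)$.

In (2), both sides are homological functors of $X$ that preserve direct sums. They agree on the suspensions of $\KU$ by (1), and these generate the category.
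\end{proof}

\subsection{Lattice modules and their slots}
A finitely generated module $F$ is a \emph{lattice module} if $K_*F$ is free over $R$. Put $O_a=\Sigma^a\KO$ and $T_a=\Sigma^a\KO\wedge C(\eta^2)$. There is a triangle
\begin{equation}\label{eq:T}
O_{a+2}\xrightarrow{\ \eta^2\ }O_a\longrightarrow T_a\longrightarrow O_{a+3}.
\end{equation}
The module $T_a$ is a suspension of self-conjugate K-theory, so $T_{a+4}\cong T_a$ \cite[\S1]{Bo90}. For $i\in\Z/4$ with representative $a\in\{0,1,2,3\}$ we write $O_i^+=O_a$ and $O_i^-=O_{a+4}$. We call $O_i^\pm$, $T_i$ and $U_i$ the \emph{basic} modules.

\begin{thm}[{Bousfield \cite[Theorem 3.2]{Bo90}}]\label{thm:free}
Every lattice module is a finite direct sum of basic modules.
\end{thm}

The cited theorem says that an acyclic CRT-module with free complex part is free; a choice of free generators gives the decomposition for $R=\Z$. The case $R=\Z_{(2)}$ follows. Indeed, a $2$-local lattice module $F$ is the localization of an integral one, namely of the homotopy pullback over $F_\Q$ of $F$ and a suitable finite free $\KO[\frac12]$-module.

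For a module $X$, let $\overline X_i$ be the image of $K_iX$ in $K_iX\otimes\Q$ under $(1+\psi)/2$. Using $\beta^2$, we regard $i$ as an element of $\Z/4$. For a lattice module $F$ we have
\[
K_iF\ \subseteq\ \Gamma K_iF=\overline F_i\oplus\beta^{-1}\overline F_{i+2}.
\]
So a morphism $\Gamma K_*F\to\Gamma K_*F'$ in $\cA$ is the same as four $R$-linear maps $\overline F_i\to\overline{F'}_i$.

If $F$ is basic, each $\overline F_i$ is zero or free of rank one. We choose a generator of each non-zero one and call it a \emph{slot}. The slots are labelled as follows, the index being the degree.
\[
\begin{array}{|c||c|c|c|}\hline
\text{module}&O_i^\pm&T_i&U_i\\ \hline
\text{slots}&\sfo_i^\pm&\sfs_i,\ \sft_{i+3}&\sfu_i,\ \sfu_{i+2}\\ \hline
\end{array}
\]
Here $\sfs$ belongs to the bottom cell and $\sft$ to the top cell. Since $2\Gamma\subset\Lambda$, Lemma~\ref{lem:KU}(1) gives the following.

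\begin{cor}\label{cor:maps}
Let $F$ be a lattice module and let $P$ be as in Lemma~\ref{lem:KU}. Any four $R$-linear maps $\overline F_i\to2\overline P_i$ are induced by a unique morphism $F\to P$.
\end{cor}

\section{The gluing method}\label{sec:glue}

In this section and the next, $R=\Z_{(2)}$. We show that a map over the hereditary envelope comes from topology as soon as its reduction modulo $2$ has the right shape. We then present every module as a cone of a map between lattice modules.

\subsection{Gluing of morphisms}
For $i\in\Z/4$ we order the labels of degree $i$ by
\begin{equation}\label{eq:order}
\sfu_i\ <\ \sft_i\ <\ \{\sfo_i^+,\sfo_i^-\}\ <\ \sfs_i ,
\end{equation}
where $\sfo_i^+$ and $\sfo_i^-$ are incomparable. The two labels of one basic module are \emph{tied}: $\sfu_i\sim\sfu_{i+2}$ and $\sfs_i\sim\sft_{i+3}$. A family of block matrices with labelled stripes is \emph{admissible} if the block from a label $x$ to a label $y$ vanishes unless $x\le y$, and if tied labels have equal diagonal blocks.

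\begin{prp}\label{prp:glue}
Let $F$ and $F'$ be finite direct sums of basic modules. Four $R$-linear maps $g_i\colon\overline F_i\to\overline{F'}_i$ are induced by a morphism $F\to F'$ if and only if their reduction modulo $2$ is admissible.
\end{prp}

\begin{proof}
Suppose first that all $g_i$ are divisible by $2$. By Lemma~\ref{lem:KU}(2) there is a morphism $P\to F'$ which is surjective on $K_*$. Then $\overline P_i\to\overline{F'}_i$ is surjective, so $g_i$ lifts to a map $\overline F_i\to2\overline P_i$. By Corollary~\ref{cor:maps}, the family $(g_i)$ is induced by a composite $F\to P\to F'$.

It remains to find the reductions modulo $2$ of all morphisms. We may assume that $F$ and $F'$ are basic. Identity maps give the diagonal entries. Each entry from $x$ to $y$ with $x<y$ can be realized on its own:
\begin{itemize}
\item for $x=\sfu_i$, use Lemma~\ref{lem:KU}(2);
\item for $(x,y)=(\sft_i,\sfo_i^\pm)$ or $(\sfo_i^\pm,\sfs_i)$, use the maps in \eqref{eq:T} and $T_a\cong T_{a+4}$;
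\item for $(x,y)=(\sft_i,\sfs_i)$, compose two such maps.
\end{itemize}
In each case $i$ is the only degree in which both modules have a slot.

Conversely, we check that every morphism is admissible modulo $2$.
\begin{enumerate}
\item If $F$ is $O_a$ or $T_a$, then $K_*F$ is a $\Gamma$-module. Its image in $K_*U_i$ lies in $2\Gamma K_*U_i$. So the entries from $\sft$, $\sfo^\pm$ and $\sfs$ to $\sfu$ are even.
\item An endomorphism of $U_i$ acts by an element of $\Lambda$, so its two entries have the same parity.
\item Complexification $\pi_{8j+4}\KO\to\pi_{8j+4}\KU$ has image of index $2$. So the entries between $\sfo^+$ and $\sfo^-$ are even.
\item For an entry $k$ from $\sfs$ to $\sfo^\pm$, periodicity of $T_a$ allows us to consider a map $T_a\to O_a$. Its restriction to the bottom cell has degree $k$, so $k\eta^2=0$. As $\eta^2\neq0$, the entry is even.
\item Likewise, for an entry $k$ from $\sfo^\pm$ to $\sft$ we consider a map $O_{a+3}\to T_a$. Its projection to the top cell has degree $k$. Again $k\eta^2=0$, and $k$ is even.
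\item An entry from $\sfs$ to $\sft$ is even. To see this, project to the top cell of the target and use (4).
\item Let $g$ be an endomorphism of $T_a$ with entries $k$ at $\sfs_a$ and $k'$ at $\sft_{a+3}$. Since $\pi_{-2}\KO=\pi_{-3}\KO=0$, the group $\pi_aT_a\cong R$ is generated by the bottom cell. Hence $g-k$ vanishes on the bottom cell and factors through $O_{a+3}$. By (5), $k'-k$ is even.\qedhere
\end{enumerate}
\end{proof}

\subsection{Minimal presentations}
\begin{dfn}
A \emph{minimal presentation} is a morphism $f\colon F\to P$, where $F$ is a lattice module, $P$ is a finite direct sum of copies of $U_0$ and $U_1$, and each $\overline f_i\colon\overline F_i\to\overline P_i$ is injective with image in $2\overline P_i$. Morphisms of minimal presentations are commutative squares.
\end{dfn}

The condition on $f$ says that $K_*f$ is injective and that its image lies in the radical of $K_*P$.

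\begin{prp}\label{prp:cone}
Taking cones gives a bijection from the isomorphism classes of minimal presentations to those of finitely generated $2$-local $\KO$-modules. It respects direct sums.
\end{prp}

\begin{proof}
Let $X$ be finitely generated. By Lemma~\ref{lem:KU}(2), a projective cover of $K_*X$ in $\cA$ is induced by a morphism $P\to X$. Its fibre $F\to P$ is a minimal presentation with cone $X$.

Conversely, for a minimal presentation $f$ with cone $X$, the map $K_*P\to K_*X$ is a projective cover. Let $f'$ be a second one, with cone $X'$. By Lemma~\ref{lem:KU}(2), an isomorphism $X\to X'$ lifts to a morphism $P\to P'$. The lift is an isomorphism by uniqueness of projective covers. Completing to a morphism of triangles gives $f\cong f'$.
\end{proof}

\section{Reduction to a matrix problem}\label{sec:reduce}

We now decompose a minimal presentation over $\Gamma$ and record how the pieces are glued.

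\subsection{Complexes over the hereditary envelope}
By the Smith normal form, each complex $\overline F_i\to\overline P_i$ is a direct sum of the complexes
\[
C_n=(R\xrightarrow{2^n}R)\quad(n\in\N),\qquad C_\infty=(0\to R).
\]
We label the source of $C_n$ by $\sfa_i^n$ and its target by $\sfb_i^n$. We put
\begin{equation}\label{eq:rows}
\sfa_i^1<\sfa_i^2<\cdots,\qquad \sfb_i^\infty<\cdots<\sfb_i^2<\sfb_i^1,\qquad \sfa_i^n\sim\sfb_i^n\quad(n\in\N).
\end{equation}

\begin{lem}\label{lem:smith}
The reductions modulo $2$ of the chain maps between direct sums of the $C_n$ are exactly the matrices that are admissible for \eqref{eq:rows}.
\end{lem}

\begin{proof}
For finite $n$ and $m$, a chain map $C_n\to C_m$ is a pair $(g^1,g^0)$ with $2^mg^1=2^ng^0$. If $n=m$, the two entries are equal. If $n<m$, then $g^1$ is arbitrary and $g^0$ is even. If $n>m$, then $g^0$ is arbitrary and $g^1$ is even. Finally, $g^0$ is arbitrary for maps out of $C_\infty$, and all maps $C_n\to C_\infty$ with $n$ finite are zero.
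\end{proof}

\subsection{The bunch of semichains}
\begin{dfn}
The bunch $\fX$ has the following eight pairs of row labels $\fE$ and column labels $\fF$, where $i\in\Z/4$:
\[
\begin{array}{ll}
\fE_i^1=\{\sfa_i^n\mid n\in\N\},&\fF_i^1=\{\sfu_i,\sft_i,\sfo_i^+,\sfo_i^-,\sfs_i\},\\[3pt]
\fE_i^0=\{\sfb_i^n\mid n\in\N\cup\{\infty\}\},\qquad&\fF_i^0=\{\sfv_i\}.
\end{array}
\]
The orders and ties are those defined above, together with $\sfv_i\sim\sfv_{i+2}$.

A \emph{regular representation} of $\fX$ consists of finite-dimensional $\F_2$-spaces $V_x$, almost all zero and equal for tied labels, and of isomorphisms
\[
M_i^e\colon\bigoplus_{x\in\fF_i^e}V_x\longrightarrow\bigoplus_{x\in\fE_i^e}V_x\qquad(i\in\Z/4,\ e=0,1).
\]
A morphism $M\to M'$ is a pair $(\tau,\sigma)$ of admissible families of matrices, acting on the columns and on the rows, with $\sigma M=M'\tau$. We denote this category by $\rep\fX$.
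\end{dfn}

Given a minimal presentation $f\colon F\to P$, decompose $F$ and $P$ into basic modules, and give the slots of $P$ the labels $\sfv_i$ in place of $\sfu_i$. Choose isomorphisms of complexes
\[
(\vartheta_i^1,\vartheta_i^0)\colon(\overline F_i\to\overline P_i)\longrightarrow Y_i ,
\]
where $Y_i$ is a direct sum of complexes $C_n$. The datum $((F,P),Y,\vartheta)$ is our analogue of a gluing triple. Let $\HH(f)$ be the reduction of $\vartheta$ modulo $2$. By Proposition~\ref{prp:glue} and Lemma~\ref{lem:smith}, this defines an additive functor $\HH$ from minimal presentations to $\rep\fX$.

\begin{thm}\label{thm:reduce}
The functor $\HH$ is full, essentially surjective, and reflects isomorphisms. Consequently, finitely generated $2$-local $\KO$-modules and regular representations of $\fX$ have isomorphic monoids of isomorphism classes.
\end{thm}

\begin{proof}
Let $M$ be a regular representation. Take $F$, $P$ and $(Y_i,\partial_i)$ with multiplicities $\dim V_x$, and lift each $M_i^e$ to an invertible matrix $\vartheta_i^e$ over $R$. By Corollary~\ref{cor:maps}, the maps
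\begin{equation}\label{eq:diff}
\overline f_i=(\vartheta_i^0)^{-1}\,\partial_i\,\vartheta_i^1
\end{equation}
define a minimal presentation $f$, and $\HH(f)\cong M$.

Let $(\tau,\sigma)\colon\HH(f)\to\HH(f')$ be a morphism. By Lemma~\ref{lem:smith}, $\sigma$ lifts to chain maps $Y_i\to Y_i'$. Transporting them by $\vartheta$ and $\vartheta'$ gives maps $\overline F_i\to\overline{F'}_i$ and $\overline P_i\to\overline{P'}_i$ whose reduction is $\tau$. By Proposition~\ref{prp:glue}, they are induced by morphisms $F\to F'$ and $P\to P'$. The resulting square commutes on $K_*$, so it commutes by Lemma~\ref{lem:KU}(1). Thus $\HH$ is full.

Suppose that $\HH(g)$ is invertible. By Nakayama's lemma, the maps which $g$ induces on $\overline F_i$ and $\overline P_i$ are invertible. Their inverses are admissible modulo $2$, so they are induced by morphisms. Hence both components of $g$ are bijective on $K_*$, and $g$ is an isomorphism. The last claim follows from Proposition~\ref{prp:cone}.
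\end{proof}

\section{Band and string modules}\label{sec:words}

This section defines the modules in the classification. Here $R=\Z$.

\subsection{Bands and strings}
The transpose of a letter $x=(m,i,n)$ is $x^t=(n,i+2,m)$. Note that $x^t\ne x$. We write the letters of a word as $x_k=(m_k,i_k,n_k)$.

\begin{dfn}
A \emph{finite word} is a sequence $w=x_1\cdots x_\ell$ of letters, with $\ell\ge1$, in which all exponents except possibly $m_1$ and $n_\ell$ are finite. An end of $w$ is \emph{special} if its exponent $m_1$, respectively $n_\ell$, is finite. We put $w^{\op}=x_\ell^t\cdots x_1^t$ and call $w$ \emph{symmetric} if $w=w^{\op}$. If both ends of $w$ are special, its $r$-th power is $w^r=w\,w^{\op}w\cdots$, with $r$ factors. Such a word is \emph{primitive} if it is not an $r$-th power with $r\ge2$.

A \emph{periodic word} is a periodic sequence $w=(x_k)_{k\in\Z}$ of letters with finite exponents. Its least period is denoted by $\ell$. We put $w^{\op}=(x^t_{1-k})_{k\in\Z}$ and call $w$ \emph{symmetric} if $w^{\op}$ is a shift of $w$.
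\end{dfn}

\begin{dfn}\label{dfn:strings}
Bands and strings, and their \emph{size} $d$, are defined as follows. The symbols $\varepsilon,\varepsilon_1,\varepsilon_2$ denote signs.
\begin{enumerate}
\item A \emph{usual string} is an asymmetric finite word without special ends. Here $d=1$.
\item A \emph{special string} is a pair $(w,\varepsilon)$, where $w$ has exactly one special end. Here $d=1$.
\item A \emph{bispecial string} is a tuple $(\varepsilon_1,w,\varepsilon_2,d)$, where $w$ is a primitive word with two special ends and $d\in\N$.
\item A \emph{band} is a pair $(w,\varphi)$, where $w$ is periodic and $\varphi\in\F_2[t]$ is a positive power of an irreducible polynomial other than $t$. If $w$ is symmetric, powers of $t+1$ are excluded as well. Here $d=\deg\varphi$.
\end{enumerate}
Let $\varphi^*(t)=t^d\varphi(1/t)$. \emph{Equivalence} is generated by
\[
w\approx w^{\op},\qquad(w,\varepsilon)\approx(w^{\op},\varepsilon),\qquad(\varepsilon_1,w,\varepsilon_2,d)\approx(\varepsilon_2,w^{\op},\varepsilon_1,d),
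\]
by shifts of the word of a band, and by $(w,\varphi)\approx(w^{\op},\varphi^*)$ for asymmetric periodic $w$.
\end{dfn}

\subsection{Orienting the junctions}\label{ss:orient}
The \emph{junction} $k$ lies between $x_k$ and $x_{k+1}$. Its \emph{type} $c_k\in\{0,1,2,3\}$ is the residue of $i_k-i_{k+1}$. Only the junctions of type $2$ need an orientation.

Form the \emph{ambient word} by reflecting $w$ in its special ends. Thus it is $w$ itself if there is no special end, $ww^{\op}$ or $w^{\op}w$ if there is one, and $\cdots w\,w^{\op}w\,w^{\op}\cdots$ if there are two. Read it outwards from the junction $k$. The letters $x_{k+1}x_{k+2}\cdots$ give the \emph{right sequence}
\begin{equation}\label{eq:seq}
(m_{k+1},\,-n_{k+1},\,c_{k+1},\,m_{k+2},\,-n_{k+2},\,c_{k+2},\,\dots),
\end{equation}
which stops if an entry $-\infty$ is reached. The \emph{left sequence} is formed in the same way from the word $x_k^tx_{k-1}^t\cdots$. The junction \emph{points left} if the left sequence is lexicographically at most the right one, and \emph{points right} otherwise. The two sequences are equal only at an axis of symmetry of a symmetric band.

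\subsection{Definition of band and string modules}\label{ss:def}
Let $\omega$ be a band or string of size $d$. Let $x_1\cdots x_\ell$ be its word, or one period of it; for a band, indices are read modulo $\ell$. We construct a morphism $f(\omega)\colon F(\omega)\to P(\omega)$.

Put $P(\omega)=\bigoplus_{k=1}^\ell U_{i_k}^{\oplus d}$. Let $y_k$ and $y_k'$ be the row vectors formed by the $d$ slots of the $k$-th summand in degrees $i_k$ and $i_k+2$. Whenever the exponent is finite, put
\[
z_k=2^{m_k}y_k,\qquad z_k'=2^{n_k}y_k'.
\]
For a band, replace $z_1$ by $2^{m_1}y_1\Phi$, where $\Phi\in\GL_d(\Z)$ lifts the companion matrix of $\varphi$.

The module $F(\omega)$ has a summand for each junction and for each special end. With $j=i_k+2$, the junction $k$ contributes $d$ copies of the following module.
\[
\begin{array}{|l|c|ll|}\hline
\text{junction}&\text{module}&\multicolumn{2}{c|}{\text{images of the slots}}\\ \hline\hline
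c_k=0&U_j&\sfu_j\mapsto z_k',&\sfu_{j+2}\mapsto z_{k+1}\\
c_k=1&T_{j+1}&\sft_j\mapsto z_k',&\sfs_{j+1}\mapsto z_{k+1}\\
c_k=2,\text{ points left}&O_j^+\oplus O_j^-&\sfo_j^+\mapsto z_k',&\sfo_j^-\mapsto z_k'+z_{k+1}\\
c_k=2,\text{ points right}&O_j^+\oplus O_j^-&\sfo_j^+\mapsto z_k'+z_{k+1},&\sfo_j^-\mapsto z_{k+1}\\
c_k=3&T_j&\sfs_j\mapsto z_k',&\sft_{j+3}\mapsto z_{k+1}\\ \hline
\end{array}
\]
A special end with sign $\varepsilon$ contributes $O_j^{\varepsilon}\oplus O_j^{-\varepsilon}\oplus O_j^{\varepsilon}\oplus\cdots$, with $d$ summands. At the left end, $j=i_1$ and the slots are mapped to $z_1G_1$. At the right end, $j=i_\ell+2$ and they are mapped to $z_\ell'G_2$. Here, in terms of $d\times d$ matrix units,
\[
G_1=1+\sum_hE_{2h,2h+1},\qquad G_2=1+\sum_hE_{2h-1,2h}.
\]
By Corollary~\ref{cor:maps}, these rules define a unique morphism $f(\omega)$. We let $X(\omega)$ be its cone.

The groups $K_*X(\omega)$ are the cokernels of $K_*f(\omega)$. After inverting $2$, each $\overline{f(\omega)}_i$ is split injective. So $X(\omega)$ has no odd torsion.

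\begin{ex}
The usual string $(\infty,i,\infty)$ gives $\Sigma^i\KU$. The two special strings with word $(\infty,i,1)$ give $\Sigma^i\KO$ and $\Sigma^{i+4}\KO$. The usual string $(\infty,i,1)(1,i+1,\infty)$ gives $T_i$. The band with period $(n,i,n)$ and $\varphi=t+1$ gives $\Sigma^i\KU/2^n$. The four bispecial strings with word $(n,i,1)$ and $d=1$ have $K_i\cong\Z/2^n$ with trivial involution, and two of them give $\Sigma^i\KO/2^n$ and $\Sigma^{i+4}\KO/2^n$.
\end{ex}

\subsection{Main classification result}
\begin{thm}\label{thm:main}
Every finitely generated $\KO$-module is a finite direct sum of modules $X(\omega)$ and of Moore modules $\Sigma^i\KO/p^n$, where $p$ is an odd prime, $n\in\N$ and $0\le i\le3$. These modules are indecomposable, and the summands are unique up to order and isomorphism. The only isomorphisms among them are $X(\omega)\cong X(\omega')$ for $\omega\approx\omega'$.
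\end{thm}

\section{Proof of the classification theorem}\label{sec:proof}

The proof has three steps. We recall Bondarenko's canonical forms, match them with the maps $f(\omega)$, and pass from $\Z_{(2)}$ to $\Z$.

\subsection{Bondarenko's canonical forms}
Collapse each pair $\sfo_i^\pm$ to one \emph{special} label $\sfo_i$, and put $\sfo_i\sim\sfo_i$. Write $x-y$ if one of the labels lies in some $\fE_i^e$ and the other in the corresponding $\fF_i^e$. An \emph{$\fX$-word} is a sequence of labels joined alternately by $-$ and $\sim$. It is either periodic or finite. A finite one must begin and end with the relation $-$, and each of its end labels must be special or not tied to any label.

The opposite of an $\fX$-word is its reversal, and powers are $w\sim w^{\op}\sim w\cdots$. Strings and bands of $\fX$, their sizes, their equivalence and their ambient words are now defined as in Section~\ref{sec:words}.

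Consider a subword $y-\sfo\sim\sfo-y'$. In the ambient word, take the two different labels that are equidistant from its centre and closest to it. They belong to the same chain, and the subword points towards the smaller one. If there is no such pair, it points left.

The canonical representation $M(\omega)$ has a copy of $\F_2^d$ at each position of the word, or of one period. The copies at two tied positions are identified. The two positions of a subword $\sfo\sim\sfo$ get the labels $\sfo^+$ and $\sfo^-$, from left to right. The non-zero blocks are as follows.
\begin{itemize}
\item Each relation $-$ gives an identity block.
\item Each subword $y-\sfo\sim\sfo-y'$ gives one more identity block. It goes from $\sfo^-$ to $y$ if the subword points left, and from $\sfo^+$ to $y'$ otherwise.
\item At a special end with sign $\varepsilon$, the $d$ basis vectors get the labels $\sfo^\varepsilon,\sfo^{-\varepsilon},\dots$. The identity block is replaced by $G_1$ at the left end and by $G_2$ at the right end.
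\item For a band, the identification at one tie is twisted by the companion matrix of $\varphi$, in the direction in which the word is read.
\end{itemize}

\begin{thm}[Bondarenko \cite{Bon}]\label{thm:bon}
The category $\rep\fX$ has the Krull--Remak--Schmidt property.
\begin{enumerate}
\item The assignment $\omega\mapsto M(\omega)$ is a bijection from the equivalence classes of bands and strings of $\fX$ to the isomorphism classes of indecomposable objects of $\rep\fX$.
\item Let $(w,\varphi)$ be a symmetric band. If the subwords at the axes of symmetry are made to point right, the resulting representation is isomorphic to $M(w,\varphi^*)$.
\end{enumerate}
\end{thm}

Bondarenko treats all bunches of semichains over any field; see \cite{CB,De} for other approaches. Our conventions follow the account in \cite[\S7]{BG}, with two changes of basis. We have collected the $d$ copies of a primitive word into blocks, and moved the band parameter to a tie. The signs in the general statement disappear over $\F_2$.

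\subsection{Expansion of bands and strings}
Expand a letter $(m,i,n)$ to
\[
\sfa_i^m\sim\sfb_i^m-\sfv_i\sim\sfv_{i+2}-\sfb_{i+2}^n\sim\sfa_{i+2}^n ,
\]
omitting a label $\sfa$ if its exponent is $\infty$. With $j=i_k+2$, expand a junction of type $0$, $1$, $2$ or $3$ to
\begin{equation}\label{eq:junc}
-\,\sfu_j\sim\sfu_{j+2}\,-,\qquad-\,\sft_j\sim\sfs_{j+1}\,-,\qquad-\,\sfo_j\sim\sfo_j\,-,\qquad-\,\sfs_j\sim\sft_{j+3}\,-,
\end{equation}
respectively. At each special end, attach the label $\sfo$ of the matching degree. This turns $\omega$ into a band or string $\omega_e$ of $\fX$.

\begin{lem}\label{lem:expand}
Expansion is a bijection on equivalence classes of bands and strings, and $\HH(f(\omega)_{(2)})\cong M(\omega_e)$.
\end{lem}

\begin{proof}
In an $\fX$-word, a label $\sfa_i^m$ is joined to $\sfb_i^m$. A label $\sfb_i^m$ is joined to $\sfv_i$, and $\sfv_i$ is joined to $\sfv_{i+2}$. So these labels occur exactly in expanded letters. Two consecutive expanded letters are joined by one of the four subwords \eqref{eq:junc}. These four lead to the four different values of $i_{k+1}$. A finite $\fX$-word can only end in a label $\sfb^\infty$ or $\sfo$. Hence expansion is bijective on finite words, and on periodic words up to shift. It commutes with reversal and with powers, and it preserves least periods. This proves the first claim.

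Now move outwards from a subword $\sfo\sim\sfo$ on both sides. The first difference can occur in three kinds of places:
\begin{itemize}
\item at the label $\sfa^m$ through which a letter is entered, where the order increases with $m$;
\item at the label $\sfb^n$ that follows $\sfv\sim\sfv$, where the order increases with $-n$;
\item at the first label of a junction, where by \eqref{eq:order} and \eqref{eq:junc} the order increases with the type.
\end{itemize}
This is the comparison \eqref{eq:seq}, so the two orientation rules agree.

Finally, substitute $M(\omega_e)$ into \eqref{eq:diff}. The matrices $\vartheta^0$ are permutation matrices, apart from the twist of a band. The differentials $\partial$ produce the vectors $z_k$ and $z_k'$. The matrices $\vartheta^1$ produce the table and the matrices $G_1,G_2$ of Subsection~\ref{ss:def}. The result is $f(\omega)_{(2)}$.
\end{proof}

Theorems~\ref{thm:reduce} and~\ref{thm:bon} now give the local classification.

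\begin{cor}\label{cor:local}
The monoid of isomorphism classes of finitely generated $2$-local $\KO$-modules is free. The modules $X(\omega)_{(2)}$, one for each equivalence class of $\omega$, form its basis.
\end{cor}

\subsection{From local to integral modules}
\begin{prp}\label{prp:genus}
Let $X$ and $X'$ be finitely generated $\KO$-modules. Suppose that $X_{(2)}\cong X'_{(2)}$ and that $\pi_iX$ and $\pi_iX'$ have isomorphic odd torsion subgroups for $0\le i\le3$. Then $X\cong X'$.
\end{prp}

\begin{proof}
The ring $\pi_*\KO[\frac12]=\Z[\frac12][\beta^{\pm2}]$ is a graded principal ideal domain. So every homomorphism between the homotopy modules of $\KO[\frac12]$-modules is induced by a morphism. Rationally, this morphism is unique. Hence we can choose isomorphisms $u\colon X_{(2)}\to X'_{(2)}$ and $v\colon X[\frac12]\to X'[\frac12]$. We shall modify them so that they agree rationally. The triangle $X\to X_{(2)}\oplus X[\frac12]\to X_\Q$ and its analogue for $X'$ then give $X\cong X'$.

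Put $N_i=\overline X_i$. This is a free abelian group, and $N_i[\frac12]$ is $\pi_iX[\frac12]$ modulo torsion. The automorphism $g=v_\Q^{-1}u_\Q$ is a family of elements $g_i\in\GL(N_i\otimes\Q)$.

Choose $g_i'$ mapping $N_i$ onto the lattice $N_i[\frac12]\cap g_i(N_i)_{(2)}$. Then $g_i=g_i'g_i''$ with $g_i'\in\GL(N_i[\frac12])$ and $g_i''\in\GL((N_i)_{(2)})$. Since $\GL_r(\Z)\to\GL_r(\F_2)$ is surjective, we may arrange that $g_i''\equiv1\bmod2$.

The family $g'$ lifts to an automorphism $v'$ of $X[\frac12]$. To lift $g''$, take a minimal presentation $f\colon F\to P$ of $X_{(2)}$ and split the surjections $\overline P_i\to(N_i)_{(2)}$. Consider the automorphism of $\overline P_i$ that is the identity on the kernel and $g_i''$ on the complement. It is congruent to $1$ modulo $2$, and so is its inverse. By Proposition~\ref{prp:glue}, these maps come from an automorphism $h$ of $P$. The image of $\overline f_i$ lies in the kernel, so $hf=f$ by Lemma~\ref{lem:KU}(1). Therefore $h$ induces an automorphism $u'$ of $X_{(2)}$ with $u'_\Q=g''$. Now $vv'$ and $u(u')^{-1}$ agree rationally.
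\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Send $X$ to the pair formed by $X_{(2)}$ and the odd torsion of $\pi_0X,\dots,\pi_3X$. This is a homomorphism of monoids of isomorphism classes, and it is injective by Proposition~\ref{prp:genus}. By Corollary~\ref{cor:local} and the structure theorem for finite abelian groups, its target is a free commutative monoid. The modules $X(\omega)$ and $\Sigma^i\KO/p^n$ are sent to its basis. So the homomorphism is an isomorphism, and all claims follow.
\end{proof}

\section{The fourfold suspension and numerical invariants}\label{sec:inv}

We now characterize the four classes of indecomposables and count the finite ones.

\subsection{Characterization of bands and strings}
\begin{thm}\label{thm:four}
Let $\omega$ be a band or string, and let $\overline\omega$ be obtained by changing all of its signs. Then $\Sigma^4X(\omega)\cong X(\overline\omega)$. The four classes are distinguished as follows.
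\[
\begin{array}{|c||c|c|c|c|}\hline
\omega&\text{usual}&\text{special}&\text{bispecial}&\text{band}\\ \hline
\rk X(\omega)&2&1&0&0\\ \hline
\Sigma^4X(\omega)\cong X(\omega)&\text{yes}&\text{no}&\text{no}&\text{yes}\\ \hline
\end{array}
\]
\end{thm}

\begin{proof}
The rank is the total rank of the cokernels of the maps $\overline{f(\omega)}_i$. This is the number of infinite exponents.

By Proposition~\ref{prp:genus}, it suffices to compute $\Sigma^4$ at the prime $2$. It fixes $U_i$ and $T_i$ and exchanges $O_i^+$ with $O_i^-$. So it acts on $\rep\fX$ by exchanging the labels $\sfo^+$ and $\sfo^-$. As for the sign involution in \cite[\S10]{BG}, we compare this exchange with reading the word backwards. Doing both preserves the table in Subsection~\ref{ss:def}, except at axes of symmetry.

Thus a usual string $w$ goes to $w^{\op}$, and a special string $(w,\varepsilon)$ goes to $(w^{\op},-\varepsilon)$. An asymmetric band $(w,\varphi)$ goes to $(w^{\op},\varphi^*)$, because reversal inverts the twist. A symmetric band goes to $(w^{\op},\varphi^*)$ with its axes pointing right. By Theorem~\ref{thm:bon}(2) this gives $(w^{\op},\varphi)$, which is a shift of $(w,\varphi)$.

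A bispecial string goes to $(-\varepsilon_2,w^{\op},-\varepsilon_1,d)$, but with $G_1$ and $G_2$ exchanged. The two ends define two decompositions of $\F_2^d$, that is, a module over the algebra freely generated by two idempotents. For either order of $G_1$ and $G_2$, this module is uniserial of length $d$, and its socle has signs $(-\varepsilon_2,-\varepsilon_1)$. By the solution of the four subspace problem, these data determine it. So a change of basis of $\F_2^d$ removes the discrepancy.

In every case we obtain $\overline\omega$ up to equivalence. It remains to see that $\overline\omega\not\approx\omega$ when $\omega$ has signs, and for this it suffices that $w\ne w^{\op}$. This is clear if $w$ has one special end. A symmetric word with two special ends has even length, since $x\ne x^t$ for all letters. So it is a square, and is not primitive.
\end{proof}

\subsection{Counting finite modules}
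Let $w$ be a word with finite exponents. Its \emph{weight} is
\[
|w|=\sum_{k=1}^\ell(m_k+n_k-1)+\#\{\text{junctions of type }0\},
\]
where a periodic word is counted over one period.

\begin{lem}\label{lem:order}
If $\omega$ is a bispecial string or a band, with word $w$ and size $d$, then $|K_0X(\omega)|\cdot|K_1X(\omega)|=2^{d|w|}$.
\end{lem}

\begin{proof}
Let $L\subseteq L'$ be the sums of the groups $K_0$ and $K_1$ of $F(\omega)$ and of $P(\omega)$. The index of $\Gamma L$ in $\Gamma L'$ is $2^{d\sum(m_k+n_k)}$. The index of $L'$ in $\Gamma L'$ is $2^{d\ell}$. The index of $L$ in $\Gamma L$ has one factor $2^d$ for each junction of type $0$.
\end{proof}

\begin{thm}\label{thm:count}
Let $n\in\N$, and consider the indecomposable $\KO$-modules with $|K_0X|\cdot|K_1X|=2^n$. Exactly $8\cdot5^{n-1}$ of them satisfy $\Sigma^4X\not\cong X$. The number of the others is $5^n/2n+O(n\,5^{n/2})$.
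\end{thm}

\begin{proof}
The exponents of a letter have the generating function $y=\sum_{m,m'\ge1}q^{m+m'-1}=q/(1-q)^2$. Hence words with two special ends have the generating function
\[
\frac{4y}{1-(3+q)y}=\frac{4q}{1-5q}.
\]
Each such word is $w^d$ for a unique primitive word $w$, and $|w^d|=d|w|$. There are four choices of signs, and each equivalence class has two elements. This gives $8\cdot5^{n-1}$ bispecial strings.

Periodic words up to shift are the primitive cycles for the $4\times4$ transfer matrix $A$ with diagonal entries $qy$ and all other entries $y$. Therefore
\[
\prod_w(1-q^{|w|})=\det(1-A)=\bigl(1-(3+q)y\bigr)\bigl(1+(1-q)y\bigr)^3=\frac{1-5q}{(1-q)^5}.
\]
So there is no periodic word of weight $1$. For $n\ge2$, there are as many of weight $n$ as primitive necklaces of length $n$ in five colours, namely $5^n/n+O(5^{n/2})$. The symmetric ones have a period $ww^{\op}$, so there are $O(5^{n/2})$ of them. For bands of size $1$ we have $\varphi=t+1$, and the asymmetric words are paired by reversal. Bands of larger size contribute at most $\sum_{2\le d\le n/2}2^d5^{n/d}=O(n\,5^{n/2})$.
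\end{proof}

\begin{ex}\label{ex:cyclic}
Suppose that $K_0X\cong\Z/2^n$ with $n\in\N$, and $K_1X=0$. Then $X=X(\omega)$ with $\ell=d=1$. Up to reversal, the letter is $(m,0,m')$. For a bispecial string, $K_0X$ is the quotient of $\Lambda$ by $(2^m,0)$ and $(0,2^{m'})$. It is a cyclic group if and only if $m=1$ or $m'=1$. For a band, $K_0X=\Lambda/(2^m,2^{m'})\Lambda$. It is a cyclic group if and only if exactly one of $m$ and $m'$ equals $1$. By Lemma~\ref{lem:order}, there are $4$ such modules for $n=1$, $8$ for $n=2$, and $10$ for $n\ge3$. Compare \cite{Yo}.
\end{ex}

\section{Finite spectra and real $C^*$-algebras}\label{sec:appl}

In this last section we return to the two settings in which the classification problem arose.

\subsection{Realization by finite spectra}
Let $L$ denote localization of $2$-local spectra with respect to K-theory, and let $J$ be the fibre of $\psi^3-1\colon\KO_{(2)}\to\KO_{(2)}$. We use two results of Bousfield \cite[\S4]{Bo79}, which rest on work of Mahowald.
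\begin{enumerate}
\item[(L1)] For every $2$-local spectrum $Z$ there is a cofibre sequence $LZ\to J\wedge Z\to\Sigma^{-1}Z_\Q$, whose first map lifts the unit of $\KO$.
\item[(L2)] The functor $L$ is localization away from a finite spectrum, the cone of the Adams self-map of the Moore spectrum.
\end{enumerate}
Let $\cL$ be the class of spectra $LY$ with $Y$ finite $2$-local. By (L2), if $Y$ and $Z$ are finite, any map $Y\to LZ$ factors through a finite spectrum that is K-equivalent to $Z$. Hence $\cL$ is closed under cones.

A \emph{model} of a $2$-local module $X$ is a spectrum $Y\in\cL$ with $\KO\wedge Y\cong X$. If $X$ is basic, then $H_*(Y;\Q)$ has one generator for each slot. We call its dimension the \emph{dimension of the slot}. It is an integer congruent to the degree of the slot modulo $4$.

\begin{lem}\label{lem:lift}
Let $Y$ be a model of a basic module and $Z$ a model of $U_i$. Suppose that no slot dimension of $Z$ exceeds a slot dimension of $Y$ by exactly one. Let $g\colon\KO\wedge Y\to\KO\wedge Z$ have non-zero entries only between slots of equal dimension. Then $g$ is induced by a map $Y\to Z$.
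\end{lem}

\begin{proof}
View $g$ as a map of spectra $Y\to\KO\wedge Z$. The group of such maps is torsion-free by Lemma~\ref{lem:KU}(1). Rationally, $g$ comes from a map $Y_\Q\to Z_\Q$. Hence $g$ is fixed by $\psi^3\wedge1$ and lifts to $J\wedge Z$. By assumption, every map $Y\to\Sigma^{-1}Z_\Q$ is zero. So $g$ lifts to $Z$ by (L1).
\end{proof}

\begin{lem}\label{lem:models}
Let $a,b\in\Z$ with $b\equiv a+2\bmod4$. Then $U_a$ has a model with slot dimensions $a$ and $b$. Both $O_a$ and $O_{a+4}$ have models with slot dimension $a$.
\end{lem}

\begin{proof}
Exchanging $a$ and $b$ if necessary, let $b-a=8j+2$ with $j\in\Z$. The non-zero element of $\pi_{8j+1}\KO$ is fixed by $\psi^3$, so it lifts to $\pi_{8j+1}LS^0$ by (L1). This element is $\eta$ times a unit. Hence the cone $Z$ of the corresponding map $LS^{b-1}\to LS^a$ is a model of $U_a$.

Now fix $a$. For $b=a+2$ and for $b=a+6$, consider the minimal presentation $O_b\to U_a$ that sends the slot to twice a slot. By Lemma~\ref{lem:lift}, it is induced by a map $LS^b\to Z$. The cone of this map has rational homology in dimension $a$ only. It is a model of a lattice module with a single slot, that is, of $O_a$ or $O_{a+4}$. By Proposition~\ref{prp:cone}, the two values of $b$ give different modules.
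\end{proof}

\begin{thm}\label{thm:real}
Every finitely generated $\KO$-module is isomorphic to $\KO\wedge Y$ for a finite spectrum $Y$. Thus the quasi $\KO_*$-types of finite spectra form, under wedge sum, the free commutative monoid on the list of Theorem~\ref{thm:main}.
\end{thm}

\begin{proof}
Moore modules are realized by Moore spectra. Consider $X(\omega)$, first at the prime $2$.

For a junction of type $0$, choose a suspension of $LC(\eta)$ as a model of its module. For a junction of type $1$ or $3$, choose a suspension of $LC(\eta^2)$. For a junction of type $2$ or a special end, choose models of $O_j^+$ and $O_j^-$ with the same slot dimension, using Lemma~\ref{lem:models}. Use the same models for all $d$ copies. To each non-special end, assign a dimension in the correct class modulo $4$. Different junctions and ends can be placed far apart, so we may assume that no two of the chosen dimensions differ by one.

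For each letter, take a model of $U_{i_k}$ whose two slot dimensions are those supplied by its neighbours. Then every matrix component of $f(\omega)$ satisfies the assumptions of Lemma~\ref{lem:lift}. So $f(\omega)_{(2)}$ is induced by a map in $\cL$, and the cone of this map is a model of $X(\omega)_{(2)}$.

We obtain a finite $2$-local spectrum $Y'$ with $\KO\wedge Y'\cong X(\omega)_{(2)}$. Let $Y$ be the homotopy pullback over $Y'_\Q$ of $Y'$ and a finite wedge of $\Z[\frac12]$-local spheres. It is bounded below and has finitely generated total homology, so it is finite. The module $\KO\wedge Y$ has no odd torsion, and Proposition~\ref{prp:genus} gives $\KO\wedge Y\cong X(\omega)$.
\end{proof}

\subsection{Real forms of Kirchberg algebras}
United K-theory gives a bijection between isomorphism classes of $\KO$-modules and of acyclic CRT-modules \cite{Bo90,Wo}. It also gives a bijection between isomorphism classes of countable acyclic CRT-modules and of non-unital real $C^*$-algebras whose complexification is a UCT Kirchberg algebra \cite{Boe,BRS}. A \emph{real form} of a complex $C^*$-algebra $A$ is a real $C^*$-algebra with complexification isomorphic to $A$. By the Kirchberg--Phillips theorem, a stable UCT Kirchberg algebra is determined by its K-groups. Combining these facts with Theorem~\ref{thm:main} and Example~\ref{ex:cyclic}, we obtain the following.

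\begin{cor}\label{cor:kirchberg}
\begin{enumerate}
\item Finitely generated acyclic CRT-modules decompose uniquely into indecomposables. These are the united K-theories of the modules in Theorem~\ref{thm:main}.
\item Let $A$ be a stable UCT Kirchberg algebra with finitely generated K-theory. Up to isomorphism, the real forms of $A$ correspond bijectively to those direct sums $X$ of modules from Theorem~\ref{thm:main} for which $K_iX\cong K_i(A)$ as abelian groups for $i=0,1$.
\end{enumerate}
For example, the stabilized Cuntz algebra $\mathcal O_{2^n+1}\otimes\mathcal K$ has $4$ real forms for $n=1$, $8$ for $n=2$, and $10$ for $n\ge3$.
\end{cor}

\end{document}
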